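\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Full dispersion of impurity in Bose gas with three-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, at every momentum, the lowest mean-field energy of an impurity in the one-dimensional Bose gas with two- and three-body interactions. The result involves only elementary functions and is proved to be the global minimum for every thermodynamically stable bath, including the self-bound liquid. At zero pressure a repulsive impurity cuts the liquid in two beyond an explicit boundary in the plane of coupling and momentum. For a heavy repulsive impurity we also treat the many-body Hamiltonian. At weak boson coupling, and uniformly in the size of the system, its lowest energy at each momentum is shown to be determined by the mean-field dispersion and the spectrum of the pure bath.
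\end{abstract}

\maketitle

\section{Introduction}

An atom immersed in a cold Bose gas deforms the surrounding medium and moves together with this deformation as a Bose polaron. In one dimension the deformation is strongly nonlinear. As the momentum grows, it turns from a shallow dip into a dark soliton that carries the impurity, and the energy is periodic in momentum \cite{Lamacraft,Schecter}.

For a bath with two-body repulsion the mean-field picture is well developed. The flow past a point obstacle was found in Ref.~\cite{Hakim}, the polaron at rest in Ref.~\cite{Volosniev}, and the moving polaron in Refs.~\cite{Schecter,Panochko,Jager,Majumdar}. Three-body forces were included by Pastukhov \cite{Pastukhov}. He obtained the low-momentum parameters for repulsive two-body coupling and left the problem at arbitrary momentum unsolved. For a general nonlinearity, the stationary flows at a prescribed velocity \cite{Huynh} and the minimization at fixed momentum without an impurity \cite{Maris} have been studied. Impurities in finite droplets of Bose mixtures were considered in Refs.~\cite{Sinha,Bristy}. The rigorous many-body results known to us concern the dynamics of an impurity \cite{Deckert,LPS} or the spectrum of a finite cloud \cite{Chen,Triay}. They do not give the nonlinear dispersion in an infinite medium.

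The present article has two objectives. The first is to solve the problem of Ref.~\cite{Pastukhov} at all momenta and for both signs of the two-body and impurity couplings. The second is to relate this solution to the many-body spectrum without any restriction on the size of the system.

\section{Formulation}

Consider an impurity of mass $m_I$ and bosons of mass $m$ on a ring of length $L$. The two- and three-body couplings of the bosons are $g_2$ and $g_3$, and the boson-impurity coupling is $g$. After the Lee-Low-Pines transformation \cite{LLP} the Hamiltonian at total momentum $\hbar p$ is
\begin{equation}\label{H}
H'=H_B+g\psi^+(0)\psi(0)+\frac{\hbar^2}{2m_I}(p-\mathcal P)^2 .
\end{equation}
Here $\hbar\mathcal P$ is the momentum of the bosons, and $H_B$ is their Hamiltonian with chemical potential $\mu=g_2\bar n+g_3\bar n^2/2$. In the mean-field approximation \cite{Volosniev,Pastukhov} one puts $\psi=\sqrt{\bar n}\,u$ in the normal-ordered $H'$, which replaces $m$ by the reduced mass $m_r$.

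Define $c$ by $m_rc^2=g_2\bar n+g_3\bar n^2>0$. We measure lengths in units of $\xi=\hbar/m_rc$, momenta in $\hbar\bar n$, energies in $\hbar\bar nc$, and $g$ in $\hbar c$. The energy relative to the uniform gas becomes
\begin{equation}\label{E}
E[u]=B[u]+g|u(0)|^2+\frac{(p-\mathcal P[u])^2}{2M},\qquad
B[u]=\int dz\left\{\tfrac12|u_z|^2+\Omega(|u|^2)\right\},
\end{equation}
where $\mathcal P[u]={\rm Im}\int dz\,u^*u_z$, $M=m_Ic/\hbar\bar n$, and
\begin{equation}
\Omega(n)=\tfrac12(1-n)^2(\alpha+\beta n),\qquad
\beta=\frac{g_3\bar n}{3(g_2+g_3\bar n)},\qquad \alpha=1-\beta .
\end{equation}

The uniform state is the unique minimum of $\Omega$ exactly when $0\le\beta<1$, and we assume this throughout. Purely two-body and purely three-body baths correspond to $\beta=0$ and $\beta=1/3$. For $\beta>1/3$ the two-body force is attractive. The pressure is $\alpha/2$, so $\beta\to1$ describes a self-bound liquid.

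We look for $\varepsilon(p;g)=\lim_{L\to\infty}\inf_uE[u]$. We also allow $M=0$, where the last term of $E$ is replaced by the constraint $\mathcal P[u]=p$, and denote the limit in that case by $e(p;g)$. The argument $g$ is omitted when it is clear.

\section{Polaron spectrum at arbitrary momentum}

\subsection{Global minimum}

Put $U(n)=\alpha n+\beta n^2$ and $Q(n)=U(n)-v^2$, and introduce
\begin{equation}\label{Lambda}
\Lambda(s,t,v)=pv-\frac{Mv^2}{2}+gn_*+\int_s^t dn\,\frac{|1-n|}{n}\sqrt{Q(n)},
\end{equation}
where $n_*=s$ for $g\ge0$ and $n_*=t$ for $g<0$. Our first result is the following.

\emph{For every real $g$ and $M\ge0$ the limit $\varepsilon(p)$ exists and is even and $2\pi$-periodic. For $0\le p\le\pi$,}
\begin{equation}\label{minmax}
\varepsilon(p)=\min_{0\le s\le1\le t}\ \ \max_{0\le v\le\sqrt{U(s)}}\ \Lambda(s,t,v).
\end{equation}
The inner maximum is continuous in $s,t,p$ and grows at least as $t^{3/2}$, so the minimum is attained. It is also nondecreasing in $p$. For the rest of this subsection $\varepsilon(p)$ denotes the right-hand side of (\ref{minmax}), extended evenly and periodically.

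The lower bound follows by completing squares in the manner of Bogomolny \cite{Bogomolny}. For a given $u$ let $n=|u|^2$, $s=\min(1,\min n)$ and $t=\max(1,\max n)$. Suppose first that $s>0$, and write $u=\sqrt n\,e^{i\varphi}$. If $k$ is the winding number, then $\mathcal P=\int dz\,(n-1)\varphi_z+2\pi k$. For $v$ of either sign with $v^2\le U(s)$ we have $Q(n)\ge0$ on the whole ring, and
\begin{align}
\frac{(p-\mathcal P)^2}{2M}&\ge v(p-\mathcal P)-\frac{Mv^2}{2},\nonumber\\
\frac{n\varphi_z^2}{2}&\ge v(n-1)\varphi_z-\frac{v^2(1-n)^2}{2n},\label{squares}\\
\frac{n_z^2}{8n}+\frac{(1-n)^2Q}{2n}&\ge\frac{|n_z||1-n|\sqrt Q}{2n}.\nonumber
\end{align}
Since $\Omega=(1-n)^2U/2n$ and $gn(0)\ge gn_*$, these inequalities give
\begin{equation}\label{sum}
E[u]\ge v(p-2\pi k)-\frac{Mv^2}{2}+gn_*+\int dz\,\frac{|n_z||1-n|\sqrt Q}{2n}.
\end{equation}
We choose the sign of $v$ so that the first term is nonnegative. It is then at least $|v|$ times the distance from $p$ to $2\pi\mathbb Z$. If $s=0$, Eq.~(\ref{sum}) holds with $v=0$, because $|u_z|\ge|(\sqrt n)_z|$.

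A periodic function passes through its range at least twice. Therefore, on a ring of any length,
\begin{equation}\label{exact}
E[u]\ge\varepsilon(p)\qquad\text{whenever $|u|=1$ somewhere.}
\end{equation}
For a general $u$, bounded energy implies $\int dz\,\Omega\le C$. For $g<0$ this uses $|u(0)|^2\le\epsilon\int|u_z|^2+C_\epsilon\int_0^1n$ with small $\epsilon$. Since $\Omega\ge\alpha(1-n)^2/2$, the density comes within $O(L^{-1/2})$ of unity. The missing part of the integral in (\ref{Lambda}) then vanishes as $L\to\infty$, uniformly in $p$.

For the upper bound fix $0<s<1\le t$, and let $v$ maximize $\Lambda$. The derivative
\begin{equation}\label{dv}
\partial_v\Lambda=p-Mv-v\int_s^t\frac{|1-n|\,dn}{n\sqrt Q}
\end{equation}
decreases strictly from the value $p$ at $v=0$. At the maximum, either it vanishes, or it is positive and $Q(s)=0$.

Solve $|n_z|=2|1-n|\sqrt Q$ to construct a symmetric dip with minimum $s$ and a symmetric peak with maximum $t$. Both approach unity exponentially, because $v<1$. Take $\varphi_z=v(n-1)/n$. The last two inequalities in (\ref{squares}) are then saturated, and $\int dz\,(n-1)\varphi_z$ equals the term with the integral subtracted in (\ref{dv}).

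If $\partial_v\Lambda>0$, insert a flat piece $n=s$ of length $\ell$ at the bottom of the dip. This piece also saturates the two inequalities, since $Q(s)=0$, and it adds $v\ell(1-s)^2/s$ to the momentum. In both cases we can therefore arrange $p-\mathcal P=Mv$, which saturates the first inequality.

Place the extremum $n_*$ at the origin and the other extremum far away, and cut off the tails. Close the phase with any prescribed winding number by a small gradient in a long region where $n=1$. The energy tends to $\Lambda(s,t,v)$. For $M=0$ a rescaling of the phase by $1+o(1)$ restores the constraint. The endpoints $s=0,1$ follow by continuity, and negative $p$ by complex conjugation. This proves (\ref{minmax}).

The trial functions can be taken equal to $1$ outside a fixed interval. Rescaling them by $1+O(1/L)$ shows that (\ref{minmax}) also holds at a fixed number of bosons.

\subsection{Repulsive impurity}

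For $g>0$ the minimum is at $t=1$. Denote the inner maximum by $F(s)$, and suppose that it is smallest at some $s>0$. If $s=1$, or if $Q(s)=0$ for the maximizing $v$, the integrand of (\ref{Lambda}) vanishes at the lower limit. Lowering $s$ by $x$ then changes $\Lambda$ by $-gx+o(x)$ near the maximum and only shrinks the range of $v$. This contradicts minimality. Hence $\partial_v\Lambda=0$ and
\begin{equation}\label{ds}
F'(s)=g-\frac{1-s}{s}\sqrt{Q(s)}=0 .
\end{equation}
Equation (\ref{ds}) gives the velocity explicitly in terms of the density $s$ at the impurity:
\begin{equation}\label{v}
v^2=\alpha s+\beta s^2-\varrho^2,\qquad \varrho=\frac{gs}{1-s},\qquad 0<s\le s_0 .
\end{equation}
Here $s_0$ is the unique zero in $(0,1)$ of the concave function $v^2/s$.

With $\kappa=\sqrt{1-v^2}$, the number of expelled bosons (in units of $\bar n\xi$) and the phase drop are
\begin{align}
D&=\int_s^1\frac{dn}{\sqrt Q}=\frac1{\sqrt\beta}\ln\frac{2\sqrt\beta\,\kappa+1+\beta}{2\sqrt\beta\,\varrho+\alpha+2\beta s},\\
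\Phi&=\int_s^1\frac{v\,dn}{n\sqrt Q}=\arctan\frac{\alpha-2v^2}{2v\kappa}-\arctan\frac{\alpha s-2v^2}{2v\varrho}.
\end{align}
At the stationary point $\Lambda=gs+Mv^2/2+\int_s^1dn\,(1-n)(\alpha+\beta n)/\sqrt Q$. Integrating the derivatives of $\sqrt Q$ and $n\sqrt Q$ reduces this integral to $D$, and we obtain
\begin{align}
p_s&=(M-D)v+\Phi,\label{ps}\\
\varepsilon_s&=gs+\frac{Mv^2}{2}+\Big(\alpha-\frac{v^2}{2}\Big)D+\Big(1-\frac{\alpha}{4\beta}\Big)\Big(\kappa-\varrho-\frac{\alpha D}{2}\Big)-\frac{\kappa-s\varrho}{2}.\label{es}
\end{align}
The case $\beta=0$ is understood as a limit. The same primitives evaluate (\ref{Lambda}) for $g<0$.

Every point with $p_s=p$ has $\varepsilon_s=F(s)$. \emph{Thus, for $0\le p\le\pi$, $\varepsilon(p)$ is the smallest of the values $\varepsilon_s$ with $p_s=p$ and the black-soliton energy $F(0)$.} The endpoint $s=s_0$ gives the binding energy. The limit $p_s/v\to M+\int_{s_0}^1dn\,(1-n)/(n\sqrt U)$ is the effective mass of Ref.~\cite{Pastukhov}.

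At the other endpoint $v^2=\alpha s+O(s^2)$ and $\Phi=\pi-2v(1+g)/\alpha+o(v)$. Consequently
\begin{equation}\label{Mc}
p_s=\pi+(M-M_c)v+o(v),\qquad
M_c=\frac{2\,{\rm artanh}\sqrt\beta}{\sqrt\beta}+\frac{2(1+g)}{1-\beta}.
\end{equation}
Let $M>M_c$ and $p=\pi$. For small $s$ we have $p_s>\pi$, so the maximizing velocity is smaller than (\ref{v}) and $F'(s)<0$. The minimum therefore lies at $s>0$ and has a velocity $v>0$. Keeping this $s$ fixed gives $\varepsilon(\pi\pm x)\le\varepsilon(\pi)-vx+o(x)$, so the dispersion has a cusp at the zone boundary. Such cusps are known for the two-body bath \cite{Lamacraft,Schecter}. Equation (\ref{Mc}) extends this to three-body forces.

\subsection{Self-bound liquid}

Let $g\ge0$, and take $\beta\to1$ after $L\to\infty$. By dominated convergence we may put $U=n^2$ in (\ref{minmax}). Then $F(0)=1/2$, which is the energy of two liquid-vacuum interfaces.

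At $p=0$ we have $F(s)=gs+(1-s)^2/2$. For $g<1$ this gives $s_0=1-g$, and the binding energy and the effective mass are
\begin{equation}\label{zeroP}
\varepsilon(0)=g-\frac{g^2}{2},\qquad M^*=M+\frac{g}{1-g}+\ln(1-g).
\end{equation}
For $g\ge1$ we have $F(s)>1/2$ for all $s>0$ and all $p$, so $\varepsilon(p)\equiv1/2$. The transition at $p=0$ is of the type described by Cahn's theory of wetting \cite{Cahn}.

The motion of the impurity shifts this transition. Put $v=s\sin\chi$ with $0\le\chi\le\pi/2$. Integration gives
\begin{equation}\label{chi}
\Lambda=s\big[g+(p-\chi)\sin\chi-\cos\chi\big]+\kappa+v\arcsin v-\frac{Mv^2}{2}-\int_s^1dn\sqrt{n^2-v^2}.
\end{equation}
For $p\le\pi/2$ the square bracket is largest at $\chi=p$, and the remaining terms equal $1/2+O(s^2\ln s)$. Hence $F(s)=1/2+s(g-\cos p)+O(s^2\ln s)$, and $\varepsilon(p)<1/2$ if $\cos p>g$.

At $\cos p=g$ choose $\chi=p$ in (\ref{chi}). Using $\kappa+v\arcsin v\ge1+v^2/2$ and $\sqrt{n^2-v^2}\le n-v^2/2n$, we find
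\begin{equation}
F(s)\ge\frac12+\frac{s^2}{2}\Big[1+(1-g^2)\Big(1-M+\ln\frac1s\Big)\Big].
\end{equation}
The bracket is nonnegative if $M\le(2-g^2)/(1-g^2)$, in particular if $M\le2$. Since $F$ is nondecreasing in $p$, we conclude that for such masses and $0\le p\le\pi$
\begin{equation}\label{dry}
\varepsilon(p)<\tfrac12\quad\text{if }g<\cos p,\qquad\qquad
\varepsilon(p)=\tfrac12\quad\text{if }g\ge\cos p .
\end{equation}
In the second region $s=0$ is the only minimum. As the pressure vanishes, the density at the impurity tends to zero and $D\ge\int_s^1dn/\sqrt U$ diverges. The liquid dries out around the impurity, and the band becomes flat.

\section{Many-body spectrum}

\subsection{Statement}

We now return to the operator (\ref{H}), with $g\ge0$, $0<\beta<1$ and $M>0$ fixed. We use the units of Sec.~II with $m$ in place of $m_r$. Weak coupling means $\lambda=\bar n\xi\to\infty$. The impurity is then heavy, $m_I=M\lambda m$, and $m_r/m\to1$. The rescaled field obeys $[\psi(z),\psi^+(z')]=\delta(z-z')/\lambda$.

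Three-body repulsion in one dimension requires a cutoff, so we give the boson-boson forces a range $r\le1$. Let $\rho(z)$ be the average of $\psi^+\psi$ over the window of length $r$ centered at $z$. On the Fock space of the ring put
\begin{equation}
K=\int dz\left\{\tfrac12\psi_z^+\psi_z\,+:\!\Omega(\rho)\!:\right\},\qquad
H'=K+g\psi^+(0)\psi(0)+\frac{(p-\mathcal P)^2}{2M},
\end{equation}
where $\mathcal P=-i\int dz\,\psi^+\psi_z$. The exact polaron energy is $\mathcal E(p;g)=\inf H'-\inf K$. At $g=0$ it involves only the lowest energy $\omega(P)$ of the pure bath at momentum $P$, measured from the ground state:
\[
\mathcal E(k;0)=\min_P\big[\omega(P)+(k-P)^2/2M\big].
\]

We write $X\lesssim Y$ if $\limsup_{r\to0}\limsup_{\lambda,L\to\infty}(X-Y)\le0$, and $X\simeq Y$ if this holds in both directions. \emph{No relation between $\lambda$ and $L$ is assumed}, so the thermodynamic limit may be taken first. Our second result is
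\begin{equation}\label{main}
\mathcal E(p;g)\simeq\min_{|q|\le\pi}\big[e(q;g)+\mathcal E(p-q;0)\big],
\end{equation}
where $e$ is given by (\ref{minmax}) with $M=0$.

The difficulty is that $\mathcal E$ is a finite difference of two extensive energies, in a gas that need not be condensed. We therefore compare exact ground states by means of operations confined to a fixed interval. The tools are localization in Fock space \cite{Lewin} and the coherent-state substitution \cite{LSY}.

\subsection{Local energy}

Suppose that a state satisfies $\langle K\rangle-\inf K\le C_0$. We claim that for every fixed interval $J$, and for large $\lambda$ and $L$,
\begin{equation}\label{local}
\Big\langle\int_Jdz\,\{\psi_z^+\psi_z+\Omega(\rho)\}\Big\rangle\le C,
\end{equation}
where $C$ depends only on $C_0$ and $\beta$.

Put $h=1/\lambda r$. Then $:\!\Omega(\rho)\!:\,=\Omega_h(\rho)$, where $\Omega_h$ is obtained by replacing $n^2$ and $n^3$ with $n(n-h)$ and $n(n-h)(n-2h)$. For small $h$ this function is bounded on $[0,2]$ and increasing beyond it. Hence
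\begin{equation}\label{Oh}
|\Omega_h-\Omega|\le Ch(1+\Omega),\qquad \Omega_h(n')\le\Omega_h(n)+C\quad(0\le n'\le n).
\end{equation}

Choose a smooth function $0\le a\le1$ that vanishes within distance $4$ of $J$ and equals $1$ beyond distance $5$. Choose a smooth real $f$ that equals $1$ within distance $1$ of $J$ and vanishes beyond distance $2$. Pass the bosons through a beam splitter with transmission amplitude $a(z)$, discard the reflected ones, and displace the field by $f$. In the resulting mixed state, normal-ordered averages are those of the original state with $\psi\to a\psi+f$.

The new kinetic energy is $\frac12\int dz\,\langle a^2\psi_z^+\psi_z-aa_{zz}\psi^+\psi\rangle+\frac12\int dz\,f_z^2$. The new potential energy density vanishes in $J$ and is unchanged beyond distance $6$. In the remaining region it increases by at most $C$. Indeed, no window meets the supports of both $a$ and $f$, so each window either contains a bounded classical field or has only lost particles, and (\ref{Oh}) applies.

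The new energy is at least $\inf K$. Using $\rho\le1+C\sqrt{\Omega(\rho)}$ to estimate the term with $aa_{zz}$, we get
\begin{equation}
\Big\langle\int_Jdz\,\{\tfrac12\psi_z^+\psi_z+\Omega_h(\rho)\}\Big\rangle\le C_0+C(1+\sqrt A),
\end{equation}
where $A$ is the maximum of $\langle\int dz\,\Omega(\rho)\rangle$ over unit intervals of the ring. Taking $J$ to be the maximizing interval shows that $A\le C$, and (\ref{local}) follows.

Write $N_J=\int_J\psi^+\psi$. Since $\rho^3\le C(1+\Omega(\rho))$, Eq.~(\ref{local}) also gives $\langle N_J\rangle\le C(1+|J|)$ and a bound on $\langle N_J^3\rangle$.

The operator $K$ has a positive ground state with $\mathcal P=0$. It is translation invariant, so its density is bounded by (\ref{local}). Using it as a trial state shows that $\mathcal E(p;g)\le C$ for bounded $p$. Thus (\ref{local}) applies to the ground states of $H'$, and $\langle(p-\mathcal P)^2\rangle$ is bounded in them.

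\subsection{Measurement and displacement of the field}

Let $I=[-R,R]$ with a large integer $R$, and let $I'=[-R-2,R+2]$. Denote the left-hand side of (\ref{local}) for $J=I'$ by $\tau$. For a bounded function $u$ on $I$ put $\mathcal N_u=\int_I(\psi-u)^+(\psi-u)$.

Let $Y$ be a normal-ordered polynomial of degree at most five in the field on $I$, with bounded operators as kernels. Expanding in $\psi-u$ and applying the usual number-operator bounds gives
\begin{equation}\label{Wick}
|\langle Y(\psi)\rangle-Y(u)|\le C\sum_{j=1}^5\big\langle(\mathcal N_u+1/\lambda)^{j/2}\big\rangle .
\end{equation}
The constant depends on $R$, the kernels and $\sup|u|$.

For smooth $\delta$ of compact support, $K(\psi+\delta)-K(\psi)$ is such a polynomial on any interval containing the $r$-neighborhood of the support. Its kinetic part is linear in $\psi$ after integration by parts. The difference $\mathcal P(\psi+\delta)-\mathcal P(\psi)$ is also linear in $\psi$.

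Now take a grid of spacing $\sigma$ in $I$, with $1/\sigma$ an integer. Around the nodes place identical smooth nonnegative bumps $b_j$ with unit integral and disjoint supports of width $\sigma$. Let $Sf$ be the piecewise linear function with values $\int b_jf$ at the nodes. In $L^2$ norms,
\begin{equation}\label{S}
\|(Sf)_z\|_I\le\|f_z\|_{I'},\qquad \|f-Sf\|_I\le C\sigma\|f_z\|_{I'},\qquad |(f-Sf)(0)|\le C\sqrt\sigma\,\|f_z\|_{I'}.
\end{equation}

Measure the modes $b_j$ by projecting onto their coherent states. The outcome is a random piecewise linear function $u$, and the conditional state $\Gamma_u$ satisfies $(S\psi)(z)\Gamma_u=u(z)\Gamma_u$. We write $\langle\cdot\rangle_u$ for averages in $\Gamma_u$ and $\mathsf E$ for the average over outcomes.

The averaged state $\mathsf E\,\Gamma_u$ is the original state displaced by a Gaussian random combination of the $b_j$, with amplitudes of order $\lambda^{-1/2}$. This is the standard relation between the Husimi and Glauber functions. By the bound on $\langle N^3\rangle$ in a neighborhood of $I'$, the measurement changes each of
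\[
\langle K\rangle,\qquad \langle(p-\mathcal P)^2\rangle,\qquad \langle\psi^+(0)\psi(0)\rangle,\qquad \Big\langle\int_{I'}\psi_z^+\psi_z\Big\rangle,\qquad \Big\langle\int_I(1-\rho)^2\Big\rangle
\]
by $o(1)$, and $\langle N_I^3\rangle$ stays bounded. Here $o(1)$ refers to $\lambda\to\infty$ at fixed $R,r,\sigma$, uniformly in $L$.

Second quantization of (\ref{S}) now gives, up to $o(1)$,
\begin{equation}\label{post}
\mathsf E\|u_z\|_I^2\le\tau,\qquad \mathsf E\langle\mathcal N_u\rangle_u\le C\sigma^2\tau,\qquad
\mathsf E\langle(\psi-u)^+(\psi-u)(0)\rangle_u\le C\sigma\tau .
\end{equation}
With the same accuracy, and with $C$ independent of $R,r,\sigma$,
\begin{equation}\label{dens}
\mathsf E\int_Idz\,\big|1-|u|^2\big|\le C\sqrt{R\tau}.
\end{equation}
To see this, compare $|u|^2$ with $\langle\psi^+\psi\rangle_u$, then with $\langle\rho\rangle_u$, and then with $1$. The three $L^1$ distances are at most
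\[
2\|u\|\langle\mathcal N_u\rangle_u^{1/2}+\langle\mathcal N_u\rangle_u,\qquad
2r\langle N_{I'}\rangle_u^{1/2}\Big\langle\int_{I'}\psi_z^+\psi_z\Big\rangle_u^{1/2},\qquad
\Big\langle2R\int_I(1-\rho)^2\Big\rangle_u^{1/2}.
\]
The Cauchy-Schwarz inequality then yields (\ref{dens}).

After the measurement we displace the field by a function $\delta$ that depends on the outcome. Assume that $\delta$ is supported in $(-R+1,R-1)$ and has uniformly bounded derivatives up to second order. Assume also that it is nonzero only for a uniformly bounded set of $u$. On this set $\mathsf E\langle\mathcal N_u^3\rangle_u$ is bounded. By H\"older's inequality, the mean of the right-hand side of (\ref{Wick}) over this set tends to zero together with $\mathsf E\langle\mathcal N_u\rangle_u$ and $1/\lambda$.

In this limit the displacement therefore acts classically:
\begin{equation}\label{shift}
\langle K\rangle\to\langle K\rangle+B_r[u+\delta]-B_r[u],\qquad
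\mathcal P\to\mathcal P+\mathcal P[u+\delta]-\mathcal P[u].
\end{equation}
The first error vanishes in the mean, and the second in the mean square. Here $B_r$ is $B$ with $|u|^2$ replaced by its window average. As $r\to0$, the energy change in (\ref{shift}) converges to $B[u+\delta]-B[u]$, uniformly for $u$ bounded in $H^1(I)$.

\subsection{Inserting and removing the polaron}

We first show that, uniformly for bounded $k$ and $q$,
\begin{equation}\label{upper}
\mathcal E(k+q;g)\lesssim e(q;g)+\mathcal E(k;0).
\end{equation}
By Sec.~III~A, for any $\epsilon>0$ there are $R$ and a smooth $w$, with $w-1$ supported in $(-R+1,R-1)$, such that
\[
|\mathcal P[w]-q|<\epsilon,\qquad B[w]+g|w(0)|^2<e(q;g)+\epsilon .
\]
Since $e$ is continuous, finitely many functions $w$ cover a bounded range of $q$.

At $g=0$ the ground state of $H'$ with momentum $k$ can be chosen translation invariant. Applying (\ref{local}) to arbitrarily long intervals then shows that $\tau\to0$ as $\lambda,L\to\infty$. Perform the measurement with $\sigma=1$ and put $\theta=\arg u(0)$. Equations (\ref{post}) and (\ref{dens}) imply $\mathsf E\sup_I|u-e^{i\theta}|^2\to0$. We may therefore use (\ref{shift}) with $e^{i\theta}$ in place of $u$.

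Displace the field by $e^{i\theta}(w-1)$. This adds $B_r[w]$ to $\langle K\rangle$ and $\mathcal P[w]$ to $\mathcal P$. By (\ref{post}), the density at the origin tends to $|w(0)|^2$. Using the result as a trial state for $H'$ at momentum $k+q$, and letting $r\to0$ and $\epsilon\to0$, proves (\ref{upper}).

For the opposite inequality we perform the measurement on the ground state of $H'$ with the given $p$ and $g$. Consider the set
\begin{equation}
G=\Big\{u:\ \|u_z\|_I^2\le R^{1/4},\quad \int_I\big|1-|u|^2\big|\le R^{3/4}\Big\}.
\end{equation}
By (\ref{post}) and (\ref{dens}), the outcome lies outside $G$ with probability at most $CR^{-1/4}$.

For $u\in G$ there are points $z_\pm$ with $R/2\le\pm z_\pm\le R-2$ at which $|1-|u|^2|\le CR^{-1/4}$. Define $\tilde u=u$ outside $[z_-,z_+]$. Inside this segment let $\tilde u$ join the two endpoint values as follows. Its modulus goes linearly to $1$ over a unit length at each end, and its phase is linear with total change at most $\pi$. The energy of $\tilde u$ on the segment is at most $CR^{-1/2}$.

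Form a ring by following $u$ from $z_-$ to $z_+$ and returning along $\tilde u$. The momentum of this configuration is $q=\mathcal P[u]-\mathcal P[\tilde u]$, and its modulus equals $1$ somewhere. Applying (\ref{exact}) with $M=0$ to it gives
\begin{equation}\label{surgery}
B[\tilde u]-B[u]+e(q;g)<g|u(0)|^2+CR^{-1/2}.
\end{equation}

The strict inequality survives if $\tilde u-u$ is replaced by a smooth $\delta$ that is close to it in $H^1$ and supported in $(-R+1,R-1)$. For fixed smooth $\delta$, both sides of (\ref{surgery}) are continuous in $u$ in the uniform norm. The set $G$ is compact in that norm. Hence finitely many functions $\delta$ serve all of $G$, and the corresponding values of $q$ are bounded by some $q_R$.

Apply the appropriate displacement when $u\in G$. Otherwise take $\delta=0$ and $q=0$. In that case (\ref{surgery}) may fail by at most $e(0;g)$, which costs $O(R^{-1/4})$ on average. By (\ref{shift}), the displacement lowers $\mathcal P$ by $q$. By (\ref{post}), the original impurity energy is $g\,\mathsf E|u(0)|^2+O(\sqrt\sigma)+o(1)$.

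Denote averages in the displaced states by a prime. Choosing $\sigma$ arbitrarily small at fixed $R$ and $r$, we arrive at
\begin{align}
\mathcal E(p;g)&\gtrsim\mathsf E\Big[\Big\langle K-\inf K+\frac{(p-q-\mathcal P)^2}{2M}\Big\rangle'_u+e(q;g)\Big]-CR^{-1/4}\nonumber\\
&\ge\min_{|q|\le q_R}\big[\mathcal E(p-q;0)+e(q;g)\big]-CR^{-1/4}.\label{lower}
\end{align}

Finally, write $q=q'+2\pi j$ with $|q'|\le\pi$. Then $e(q;g)=e(q';g)$. Since $e(2\pi j;0)=0$, Eq.~(\ref{upper}) at $g=0$ gives $\mathcal E(p-q';0)\lesssim\mathcal E(p-q;0)$. The range in (\ref{lower}) can thus be reduced to $|q|\le\pi$. Letting $R\to\infty$ and combining with (\ref{upper}) proves (\ref{main}).

\subsection{Consequences}

We have $0\le\mathcal E(k;0)\le k^2/2M$ and $e(q;g)\ge\varepsilon(0;g)$. The lower bound of Sec.~III~A, applied at each value of $\mathcal P[u]$, gives $\min_q[e(q;g)+(p-q)^2/2M]\le\varepsilon(p;g)$. Therefore (\ref{main}) and (\ref{upper}) imply
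\begin{equation}\label{sandwich}
\varepsilon(0;g)\lesssim\mathcal E(p;g)\lesssim\varepsilon(p;g).
\end{equation}
As $\beta\to1$, the two sides coincide both at $p=0$ and, for $g\ge1$, at every $p$. The binding energy (\ref{zeroP}), its transition at $g=1$, and the flat band for $g\ge1$ thus hold for the many-body system in this limit, whatever its size.

Placing two trial functions far apart shows that $e(q;g)+\varepsilon(p-q;0)\ge\varepsilon(p;g)$. Hence
\begin{equation}\label{full}
\mathcal E(p;g)\simeq\varepsilon(p;g)\quad\text{for all $p$ and $g\ge0$}
\end{equation}
along any limit in which the pure bath obeys $\mathcal E(k;0)\gtrsim\varepsilon(k;0)$, uniformly for bounded $k$.

This condition holds if $\lambda\to\infty$ is taken before $L\to\infty$. At fixed $L$ the problem is an ordinary mean-field limit (compare Ref.~\cite{LNR}), and we can perform the measurement on the whole ring. By (\ref{S}) and Jensen's inequality, at $g=0$,
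\[
\langle H'\rangle_u\ge\tfrac12\|u_z\|^2+\Big\langle\int dz\,\Omega_h(\rho)\Big\rangle_u+\frac{(k-\langle\mathcal P\rangle_u)^2}{2M}.
\]
Restrict attention to outcomes with $\|u\|_{H^1}$ below a large bound. The other outcomes have small probability and contribute at least $-CLh$. Integration by parts gives
\[
|\langle\mathcal P\rangle_u-\mathcal P[u]|\le\langle\mathcal N_u\rangle_u^{1/2}\Big(\Big\langle\int\psi_z^+\psi_z\Big\rangle_u^{1/2}+\|u_z\|\Big),
\]
whose mean vanishes as $\lambda\to\infty$ and $\sigma\to0$. By (\ref{Wick}), $\rho$ converges in the mean square to the window average $n_r$ of $n=|u|^2$. Moreover, $\Omega(\rho)\ge\Omega(n_r)-C|\rho-n_r|$.

The coherent state $u=1$ shows that $\inf K\le0$. It follows that $\liminf_\lambda\mathcal E(k;0)$ is at least the minimum of (\ref{E}) with $B_r$ in place of $B$. For functions with bounded $B_r$, the quantities $\sup n$, $\|n_z\|$ and $\|n_r-1\|$ are bounded uniformly in $L$. Then
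\[
|B-B_r|\le C\|n-n_r\|\,(\|n-1\|+\|n_r-1\|)\le Cr .
\]
The condition now follows from Sec.~III~A, and (\ref{full}) is proved in this order of limits.

\section{Conclusions}

We have extended the mean-field solution of Ref.~\cite{Pastukhov} from low momenta to the whole dispersion, for every thermodynamically stable bath and both signs of the impurity coupling. Equation (\ref{minmax}) is the global minimum of the energy, and Eqs.~(\ref{v})--(\ref{es}) give it explicitly for a repulsive impurity. In the self-bound liquid, and for $M\le2$, the polaron survives exactly when $g<\hbar c\cos(p/\bar n)$ in the original units. For a heavy repulsive impurity, Eq.~(\ref{main}) connects this solution with the many-body spectrum in arbitrarily large systems.

The many-body result is a leading-order one, and it does not cover light or attractive impurities. The full equality (\ref{full}) is proved when the weak-coupling limit precedes the thermodynamic one. In the opposite order we have proved (\ref{main}) and (\ref{sandwich}), while (\ref{full}) still requires a lower bound on the spectrum of the pure bath. For contact two-body forces that spectrum is known from the Bethe ansatz and approaches the dark-soliton dispersion \cite{Lieb,Ishikawa}. We have not proved the corresponding statement for three-body forces.

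\end{document}
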